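\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{\textit{Remark}}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\XXX}{\mathsf{X}}
\newcommand{\YYY}{\mathsf{Y}}
\newcommand{\ZZZ}{\mathsf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Io}{I_{\mathrm{old}}}
\newcommand{\In}{I_{\mathrm{new}}}
\newcommand{\As}[1]{\textbf{(#1)}}

\begin{document}

\title[Non-Gibbs stationary states of interacting Brownian motions]
{Tempered stationary states of interacting Brownian motions need not be Gibbs measures}
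\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the infinite-dimensional stochastic differential equation (ISDE) of Brownian particles in $\Rd$ with a smooth, non-negative, translation invariant pair potential of finite range. We prove that its stationary states need not be canonical Gibbs measures, even if they are tempered in the sense of Ruelle. For a simple class of potentials, every inverse temperature, and every $d\ge 6$, the tempered stationary states are in fact weakly dense in the set of all point processes.
We obtain this from two theorems. The first concerns finite systems: any two of them can be run one after the other, near the origin and up to a small error, inside a single larger finite system. The second, which we deduce from the first, states that in every dimension $d\ge2$ each stationary process of configurations is approximated by stationary solutions of the ISDE with an explicit polynomial growth bound. These are strong solutions and limits of finite-particle approximations. As examples we obtain non-reversible stationary solutions and solutions whose laws are periodic in time.
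\end{abstract}

\maketitle

\section{Introduction}\label{s:1}

Let $\Psi$ be an even function on $\Rd$ and let $\beta>0$. Infinitely many Brownian particles with pair potential $\Psi$ at inverse temperature $\beta$ are described by the ISDE
\begin{align}\label{:11}
dX_t^i=dB_t^i-\frac{\beta}{2}\sum_{j\ne i}\nabla\Psi(X_t^i-X_t^j)\,dt\quad(i\in\N).
\end{align}
For smooth superstable $\Psi$ of finite range, Lang \cite{lang.1,lang.2} solved \eqref{:11} in equilibrium as a limit of finite systems, and Fritz \cite{fritz.87} solved it from an explicit set of initial points when $d\le4$.

The equilibrium states of \eqref{:11} are the canonical Gibbs measures. A point process is so called if, given that a ball contains $m$ points and given the points $(\xi_j)$ outside the ball, the $m$ points have a density proportional to
\begin{align}\label{:12}
\exp\Big\{-\beta\sum_{i<j}\Psi(x_i-x_j)-\beta\sum_{i,j}\Psi(x_i-\xi_j)\Big\}.
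\end{align}
Since Ruelle \cite{ruelle}, Gibbs measures in the continuum have been studied on the set of \emph{tempered} configurations $\sss=\sum_i\delta_{s_i}$. These are defined by
\begin{align}\label{:13}
\sup_{r\ge1}\frac{Q_r(\sss)}{r^d}<\infty,\qquad
Q_r(\sss)=\sum_{z\in\Z^d,\ |z|\le r}\sss\big(z+[0,1)^d\big)^2 .
\end{align}
A point process is tempered if \eqref{:13} holds almost surely.

Lang \cite{lang.2} identified the \emph{reversible} measures of \eqref{:11} as canonical Gibbs measures. It is a classical problem, sometimes called the Gibbs conjecture for stochastic dynamics \cite{k-o}, whether \emph{stationarity} already forces the Gibbs property. For stochastic Ising models this is true for translation invariant states by Holley \cite{holley}, and for all states in dimensions one and two by Holley and Stroock \cite{h-s.77}. Corresponding results for diffusions indexed by a lattice are due to Holley and Stroock \cite{h-s.81}, Fritz \cite{fritz.82}, and Bogachev, R\"ockner and Wang \cite{brw}. For \eqref{:11} itself, the closest result we know is that of Fritz, Roelly and Zessin \cite{frz}: if $d\le4$, a stationary state that is translation invariant and has finite specific entropy is a canonical Gibbs measure. To our knowledge, no stationary state of \eqref{:11} other than canonical Gibbs measures has been found for a smooth superstable potential of finite range, in any dimension and under any growth condition.

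The purpose of this paper is to show that, in the class of tempered states, the answer is negative. We take $\Psi\ge0$ smooth and compactly supported, constant near the origin, and with a small quadratic well elsewhere; see \As{A1} and \As{A2} below. For every $\beta>0$ and $d\ge6$ we prove that
\begin{quote}
\emph{every point process on $\Rd$ is a weak limit of tempered stationary states of \eqref{:11}}
\end{quote}
(Theorem~\ref{t:3}). In particular, there are tempered stationary states that are not canonical Gibbs measures. The equation is translation invariant, its noise is non-degenerate, and it has no hard core, so the failure does not come from an inhomogeneous medium or from a constraint on the motion.

In the first main theorem (Theorem~\ref{t:1}) we work with finitely many particles. Given two finite systems and a time $T$, we build a third one. Near the origin it runs the first system until time $T$, removes it whatever its state may then be, and starts the second system. In the second main theorem (Theorem~\ref{t:2}) we iterate this along a random dyadic partition of the time axis. We obtain, for all $d\ge2$, stationary solutions that follow an arbitrary prescribed stationary process of configurations and satisfy $Q_r=O(r^5\log^6r)$ almost surely.

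The tool that removes and replaces particles is a chain of heavy clusters, each of which sits in the potential wells of its neighbors. The centers of the clusters obey the backward equation of a birth-and-death process. If the mass at distance $r$ is a large multiple of $r^2$, a suitable function of this process is an accurate clock. The initial shape of the chain then dictates the future path of its end. The exponent $5$, and hence the condition $d\ge6$, comes from summing the squares of these masses.

We borrow several ideas. The iteration is modeled on Weiss' construction of translation invariant random entire functions from Runge's theorem and nested Rokhlin towers \cite{weiss}; see also \cite{bgls,g-w}. Theorem~\ref{t:1} takes the place of Runge's theorem. That a heat equation can be steered from far away goes back to Tychonoff \cite{tych}. The averaging in Lemma~\ref{l:31} is the method of relaxed controls \cite{warga}, and Definition~\ref{d:1} is a form of Sinai's cluster dynamics \cite{sinai}.

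We also state what is not proved. Our states are not translation invariant, and our growth bound holds with a random constant for which we prove no integrability. Thus there is no conflict with \cite{frz}. We do not decide the problem for states with uniformly bounded local moments, for tempered states in dimensions $d\le5$, or for radially decreasing potentials.

In Section~\ref{s:2} we give the assumptions and the theorems. Section~\ref{s:3} contains the proof of Theorem~\ref{t:1}, and Section~\ref{s:4} derives Theorem~\ref{t:2} from it. In Section~\ref{s:5} we give examples and prove Theorem~\ref{t:3}.

\section{Set up and the main theorems}\label{s:2}

\subsection{Configurations and potentials}
Throughout, $d\ge2$ and $\beta>0$. We write $x=(x_1,x^\perp)\in\R\times\R^{d-1}$ and $e_1=(1,0)$, and $\Ball(x,r)$ is the closed ball with center $x$ and radius $r$. Let $\SSS$ be the Polish space of locally finite sums of delta measures on $\Rd$ with the vague topology, and let $\dist$ be a metric for this topology. With $Q_r$ as in \eqref{:13}, we set
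\begin{align}\label{:21}
\|\sss\|=\sup_{r\ge2}\frac{Q_r(\sss)^{1/2}}{r^{5/2}(\log r)^3}.
\end{align}
If $d\ge6$ and $\|\sss\|<\infty$, then $\sss$ is tempered. We use three elementary properties of \eqref{:21}.
\begin{itemize}
\item[(N1)] $\|\sum_k\sss_k\|\le\sum_k\|\sss_k\|$.
\item[(N2)] If $\sss'$ is obtained from $\sss$ by moving each point by at most $1$, then $\|\sss'\|\le C_d\|\sss\|$. Indeed, $Q_r(\sss')^{1/2}\le3^dQ_{r+\sqrt d}(\sss)^{1/2}$.
\item[(N3)] For fixed $K$, $\|\sss\|$ is bounded on configurations with at most $K$ points, and tends to zero as all these points tend to infinity.
\end{itemize}

Let $b=\frac34e_1$. We assume:

\medskip\noindent
\As{A1} $\Psi\in C^\infty(\Rd)$, $\Psi(x)>0$ for $|x|<1$, and $\Psi(x)=0$ for $|x|\ge1$. Furthermore, $\Psi(-x_1,x^\perp)=\Psi(x_1,-x^\perp)=\Psi(x)$.

\smallskip\noindent
\As{A2} There exist $r_0,\kappa_0>0$ such that $\Psi$ is constant on $\Ball(0,r_0)$ and
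\[
\Psi(x)=\Psi(b)+\tfrac12\kappa_0|x-b|^2\quad\text{for }x\in\Ball(b,r_0).
\]

\medskip
Such a potential is superstable, being non-negative and positive near the origin. We set $V=\beta\Psi/2$ and $\kappa=\beta\kappa_0/2$, and write $\|\nabla V\|_\infty$ and $\|\nabla^2V\|_\infty$ for the uniform norms of the derivatives.

\subsection{Finite-particle systems}
For a finite set $I$ of labels, the \emph{finite system} is
\begin{align}\label{:22}
dX_t^i=dB_t^i-\sum_{j\in I\setminus\{i\}}\nabla V(X_t^i-X_t^j)\,dt\quad(i\in I).
\end{align}
Its drift is bounded and Lipschitz continuous. Hence \eqref{:22} has a unique solution for every initial point and every continuous driving path.

\begin{thm}\label{t:1}
Assume \As{A1} and \As{A2}. Let $\Io$ and $\In$ be disjoint, finite, non-empty sets, and let $\mathbf{x}\in(\Rd)^{\Io}$ and $\mathbf{x}'\in(\Rd)^{\In}$. Let $T,\rho>0$ and $0<\eps<\min\{1,T\}$. Then there exist a finite set $I\supset\Io\cup\In$ and a point $\mathbf{z}\in(\Rd)^I$ with the following property.

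Let $(X^i)_{i\in I}$ be the finite system started from $\mathbf z$ at time $0$. Let $(Y^i)_{i\in\Io}$ be the finite system started from $\mathbf x$ at time $0$, and $(Y^i)_{i\in\In}$ the finite system started from $\mathbf x'$ at time $T$, where $X^i$ and $Y^i$ are driven by the same Brownian motion. Set
\[
I(t)=\Io\ \text{ for }t\in[0,T-\eps],\qquad I(t)=\In\ \text{ for }t\in[T+\eps,2T].
\]
Then, with probability at least $1-\eps$, we have for all $t$ in these two intervals
\begin{align}
\label{:23}&|X_t^i-Y_t^i|\le\eps\quad\text{for }i\in I(t),\\
\label{:24}&|X_t^i|\ge\rho\quad\text{for }i\notin I(t),\qquad
\Big\|\sum_{i\notin I(t)}\delta_{X_t^i}\Big\|\le\eps .
\end{align}
\end{thm}

\subsection{Stationary solutions of the ISDE}
We consider \eqref{:11} for $t\in\R$. A solution is defined on a filtered probability space carrying independent two-sided Brownian motions $B^i$, whose increments before time $t$ are $\mathcal F_t$-measurable and whose increments after time $t$ are independent of $\mathcal F_t$. It is a family $\mathbf X=(X^i)_{i\in\N}$ of continuous adapted processes that satisfies \eqref{:11} in integral form, and of which only finitely many visit a bounded set in a bounded time interval. We set $\XXX_t=\sum_i\delta_{X_t^i}$.

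\begin{dfn}\label{d:1}
A solution $\mathbf X$ is \emph{separated} if there are non-random radii $\rho_k\uparrow\infty$ such that, almost surely, for each $T>0$ and all sufficiently large $k$, no particle visits $\{x;\ \rho_k-1\le|x|\le\rho_k+1\}$ during $[-T,T]$. A point process is a \emph{stationary state} if it is the law of $\XXX_0$ for a separated solution such that the process $\XXX$ is stationary.
\end{dfn}

\begin{rem}\label{r:1}
We include separation in the definition in order to make our examples stronger. For a separated solution, the particles in $\Ball(0,\rho_k)$ do not interact with the others during $[0,T]$ when $k$ is large. Hence each $X^i$ coincides on $[0,T]$, for all large $k$, with the $i$-th component of the finite system started from $(X_0^j;\ |X_0^j|\le\rho_k)$. Thus $\mathbf X$ is the almost sure limit of these finite-particle approximations. In particular, it is a strong solution, and it is pathwise unique among solutions separated by the same radii.
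\end{rem}

\begin{thm}\label{t:2}
Assume \As{A1} and \As{A2}. Let $\ZZZ=(\ZZZ_t)_{t\in\R}$ be a measurable, stationary, $\SSS$-valued process that is continuous in probability, and let $\eps>0$. Then, on an extension of the probability space, there exists a separated solution $\mathbf X$ of \eqref{:11}, with $\ZZZ$ measurable with respect to every $\mathcal F_t$, such that the pair $(\XXX,\ZZZ)$ is stationary and
\begin{align}
\label{:25}&P\big(\dist(\XXX_t,\ZZZ_t)>\eps\big)\le\eps\quad\text{for all }t\in\R,\\
\label{:26}&\sup_{|t|\le T}\|\XXX_t\|<\infty\quad\text{a.s.\ for all }T>0.
\end{align}
\end{thm}

\begin{thm}\label{t:3}
Assume \As{A1} and \As{A2}, and let $d\ge6$.
\begin{itemize}
\item[(1)] The tempered stationary states are weakly dense in the set of all probability measures on $\SSS$.
\item[(2)] There exists a tempered stationary state that is not a canonical Gibbs measure and whose stationary solution is not reversible.
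\end{itemize}
For $2\le d\le5$ both statements hold with ``tempered'' replaced by ``carried by $\{\|\sss\|<\infty\}$''.
\end{thm}

\section{Proof of Theorem~\ref{t:1}}\label{s:3}

We assume \As{A1} and \As{A2} throughout this section. We first show that a single moving copy of $V$ can carry particles from unknown positions to prescribed ones. We then realize the moving copy by the end of a chain of clusters.

For a Lipschitz continuous path $p:[0,S]\to\Rd$, consider the ordinary differential equation
\begin{align}\label{:31}
\dot x(s)=-\nabla V(x(s)-p(s)).
\end{align}
We call $p$ a loop at $p^*$ if $p(0)=p(S)=p^*$.

\begin{lem}\label{l:31}
For each $L>0$ and $0<\eta<1$ there exists $\ell=\ell(L,\eta)>0$ with the following property. Let $q\in\Rd$, let $A$ be a compact subset of $\{x_1\ge q_1+\ell,\ |x^\perp-q^\perp|\le L\}$, and set
\[
\Pi=\{p;\ p_1\ge q_1+1,\ |p^\perp-q^\perp|\le L+1\}.
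\]
Let $p^*\in\Pi$ satisfy $p_1^*\ge1+\max_{x\in A}x_1$. Then there is a loop $p:[0,S]\to\Pi$ at $p^*$ such that every solution of \eqref{:31} with $x(0)\in A$ satisfies
\begin{align}\label{:32}
x_1(s)\le p_1(s)-\tfrac23\quad(0\le s\le S),\qquad|x(S)-q|\le\eta .
\end{align}
\end{lem}

\begin{proof}
We may take $q=0$. For $u\in\R$ set
\[
W(u)=\int_{\R^{d-1}}V(u,y)\,dy,\qquad W_2(u)=\int_{\R^{d-1}}|y|^2V(u,y)\,dy .
\]
By \As{A1}, both functions vanish for $u\le-1$, and $W>0$ on $(-1,1)$. Hence $W'(u_0)>0$ for some $u_0\in(-1,-1+\eta/4)$. Take $\alpha>0$ such that $W'(u_0)+\alpha W_2'(u_0)>0$. Let $w(y)=c(1+\alpha|y|^2)1_{\{|y|\le L+1\}}$, where $c$ makes $w$ a probability density on $\R^{d-1}$, and set $\bar V(u,z)=\int V(u,z-y)w(y)\,dy$. Because $V(u,\cdot)$ is even and is supported in the unit ball,
\begin{align}\label{:33}
\bar V(u,z)=c\{(1+\alpha|z|^2)W(u)+\alpha W_2(u)\}\quad\text{for }|z|\le L.
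\end{align}
Let $2v=c\{W'(u_0)+\alpha W_2'(u_0)\}$. By \eqref{:33} we can take $u_1\in(-1,u_0)$ such that, for all $|z|\le L$,
\begin{align}\label{:34}
\partial_u\bar V(u_0,z)\ge2v,\qquad|\partial_u\bar V(u,z)|\le v/2\quad\text{for }u\le u_1 .
\end{align}
These constants depend only on $V$, $L$ and $\eta$.

Let $h(s)=p_1^*-vs$ for $0\le s\le S_0$, where $h(S_0)=1$. We first study the averaged equation
\begin{align}\label{:35}
\dot x(s)=-\nabla\bar V(x(s)-h(s)e_1),\qquad x(0)\in A.
\end{align}
In the variables $u=x_1-h$ and $z=x^\perp$ it reads
\[
\dot u=v-\partial_u\bar V(u,z),\qquad\dot z=-2c\alpha W(u)z .
\]
In particular $|z|$ does not increase, so that \eqref{:33} remains applicable. We have $u(0)\le-1$, and the first inequality in \eqref{:34} yields $u\le u_0<-3/4$ at all times. The point $x$ is at rest until $u=-1$. At that moment $h\ge\ell+1$, so the remaining time is at least $\ell/v$. By the second inequality in \eqref{:34}, $u$ reaches $u_1$ within a further time $1/v$ and stays in $[u_1,u_0]$ afterwards. Therefore, for $\ell>1$,
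\[
0<x_1(S_0)<\eta/4,\qquad|z(S_0)|\le L\exp\Big\{-\frac{2c\alpha(\ell-1)}{v}\min_{[u_1,u_0]}W\Big\}.
\]
We fix $\ell>1$ so large that the last expression is at most $\eta/4$. Then $|x(S_0)|\le\eta/2$.

We next remove the averaging. Take Lipschitz continuous paths $y_n:[0,S_0]\to\{|y|\le L+1\}$ with $y_n(0)=(p^*)^\perp$ such that $ds\,\delta_{y_n(s)}(dy)$ converges weakly to $ds\,w(y)dy$. For instance, approximate $w$ by the uniform distribution on $n$ points, and divide $[0,S_0]$ into $n$ equal intervals. In each interval let $y_n$ rest equally long at each of the points, using a fraction $1/n$ of the time for travel. Let $x_n$ solve \eqref{:31} with $p=(h,y_n)$ and $x_n(0)\in A$. The paths $x_n$ are uniformly Lipschitz continuous, and passing to the limit in the integral equation shows that each of their limit points solves \eqref{:35}. Because \eqref{:35} has unique solutions and $A$ is compact, the solutions of \eqref{:31} converge to those of \eqref{:35} uniformly in $s$ and in $x(0)\in A$. We fix $n$ such that the difference is at most $\eta/24$.

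Finally, we let $p$ return from $(1,y_n(S_0))$ to $p^*$ along a segment, which lies in $\Pi$. Because $\nabla V$ is bounded, we can do this so fast that every solution moves by at most $\eta/24$ meanwhile. Since $-\frac34+\frac1{12}=-\frac23$, we obtain \eqref{:32}.
\end{proof}

The chain will extend from $p$ in the direction $e_1$. We must therefore keep the other particles away from the half-line
\[
\Lambda(p)=\{p+\lambda e_1;\ \lambda\ge3/4\}.
\]

\begin{lem}\label{l:32}
Let $M,r,\eta>0$, and let $q^1,\dots,q^N\in\Rd$ satisfy $q^1_1<\dots<q^N_1$. Set $a^0=0$. Then there exist points $q^0,a^1,\dots,a^N$ of norm at least $r$, a number $H>0$, and a loop $p:[0,S]\to\Rd$ at $He_1$ such that the following hold for $j=0,\dots,N$.
\begin{itemize}
\item[(1)] $\Ball(a^j,M)$ and $\Ball(q^j,M)$ are contained in $\{x_1\le H-2\}$.
\item[(2)] If $x$ solves \eqref{:31} with $x(0)\in\Ball(a^j,M)$, then $|x(S)-q^j|\le\eta$, and the distance from $x(s)$ to $\Lambda(p(s))$ is at least $4/3$ for all $s$.
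\end{itemize}
\end{lem}

\begin{proof}
We may assume that $\eta$ is smaller than $1$ and than all the differences $q_1^{j+1}-q_1^j$, $j\ge1$. We choose numbers $L_j$ and the points inductively, and write $\Pi_j$ for the set $\Pi$ of Lemma~\ref{l:31} given by $q^j$ and $L_j$. Let $L_0=M$ and $q^0=-\lambda e_1$, where $\lambda\ge\max\{r,M+\ell(M,\eta)\}$ and $q_1^0<q_1^1-1$. For $j\ge1$, first take $(a^j)^\perp$ such that
\[
|(a^j)^\perp|\ge r+M+2+\sup\{|p^\perp|;\ p\in\Pi_0\cup\dots\cup\Pi_{j-1}\}.
\]
Then set $L_j=|(a^j)^\perp|+|(q^j)^\perp|+M$ and $a_1^j=q_1^j+\ell(L_j,\eta)+M$. Take $H$ so large that (1) holds. Then $He_1\in\Pi_j$ for all $j$, and Lemma~\ref{l:31} applied to $A=\Ball(a^j,M)$ and $q=q^j$ gives a loop at $He_1$. Let $p$ run through these loops in the order $j=0,\dots,N$.

Consider the $j$-th loop. A solution that started in $\Ball(a^i,M)$ with $i>j$ satisfies $|x^\perp-p^\perp|\ge2$. A solution that started there with $i<j$ is by induction within $\eta$ of $q^i$, and so satisfies $x_1\le q_1^j\le p_1-1$. In both cases it stays at rest, at distance at least $7/4$ from $\Lambda(p)$. For $i=j$ we use \eqref{:32} and $\frac23+\frac34\ge\frac43$.
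\end{proof}

We proceed to the chain. In the next three lemmas we fix $T$ and $\eps$ as in Theorem~\ref{t:1}, a number $g\in\N$, and a bounded Lipschitz continuous path $\varphi:[0,\infty)\to\Rd$. All limits are taken as the integer $R$ tends to infinity. We set
\begin{align}\label{:36}
D=\lceil(\log R)^2\rceil,\qquad m_0=g,\qquad m_i=D(R+i)^2\quad(i\ge1),
\end{align}
and take $R$ so large that $g\le DR^2$. Define
\begin{align}\label{:37}
\theta_0=0,\qquad\theta_{i+1}-\theta_i=\gamma_i:=\frac{m_0+\dots+m_i}{\kappa\,m_im_{i+1}} .
\end{align}
Because $m_i$ increases,
\begin{align}\label{:38}
\gamma_i\le\frac{i+1}{\kappa\, m_{i+1}}\le\frac1{\kappa D(R+i+1)} .
\end{align}
For fixed $R$ we have $\gamma_i\sim(3\kappa Di)^{-1}$ as $i\to\infty$, and hence $\theta_i\to\infty$. Let $n$ be the first index with $\theta_n\ge4T+1$; for large $R$ we have $n\ge2$. From now on $0\le i\le n$, and terms containing the index $-1$ or $n+1$ are omitted. Let $J_t$ be the birth-and-death process on $\{0,\dots,n\}$ with generator
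\[
(\mathcal Lf)_i=\kappa m_{i+1}(f_{i+1}-f_i)+\kappa m_{i-1}(f_{i-1}-f_i).
\]
The operator $\mathcal L$ is symmetric in $\ell^2(m)$. From \eqref{:37} we see that
\begin{align}\label{:39}
(\mathcal L\theta)_i=1\quad(i<n),\qquad(\mathcal L\theta)_n<0.
\end{align}

Let $\chi:\R\to[0,1]$ be Lipschitz continuous, with $\chi(t)=0$ for $|t-T|\le\eps/2$ and $\chi(t)=1$ for $|t-T|\ge3\eps/4$. We set
\begin{align}\label{:310}
\Gamma=\varphi+R\chi e_1,\qquad u_i(t)=E_i[\Gamma(\theta_{J_t})],\qquad h_R(t)=R\,E_0[\chi(\theta_{J_t})]\ge0 .
\end{align}
Thus $\dot u=\mathcal Lu$ and $u_i(0)=\Gamma(\theta_i)$.

\begin{lem}\label{l:33}
The following hold uniformly in $t\in[0,2T]$:
\begin{align}
\label{:311}&\max_{i<n}|u_{i+1}(t)-u_i(t)|\to0,\qquad u_0(t)-\varphi(t)-h_R(t)e_1\to0,\\
\label{:312}&h_R(t)\to0\ \text{ for }|t-T|\le\eps/4,\qquad R-h_R(t)\to0\ \text{ for }|t-T|\ge\eps .
\end{align}
Furthermore, $P_0(J_t=0)\to0$ for each $0<t\le4T$.
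\end{lem}

\begin{proof}
Let $J_0=0$ and let $\sigma$ be the hitting time of $n$. By \eqref{:39}, $\mathcal M_t=\theta_{J_{t\wedge\sigma}}-t\wedge\sigma$ is a martingale. By \eqref{:38} its jumps are at most $1/(\kappa D)$ in absolute value, and
\[
\kappa m_{i+1}\gamma_i^2+\kappa m_{i-1}\gamma_{i-1}^2\le\frac2{\kappa D}.
\]
Since $e^x-1-x\le x^2$ for $|x|\le1$, the process $\exp\{\lambda\mathcal M_t-2\lambda^2t/(\kappa D)\}$ is a supermartingale for $|\lambda|\le\kappa D$. Let $0<a<\min\{1,T\}$. If $|\mathcal M_t|<a$ for all $t\le4T$, then $\sigma>4T$ because $\theta_n\ge4T+1$. Taking $\lambda=\pm\kappa Da/(16T)$, we thus obtain
\begin{align}\label{:313}
P_0\Big(\sup_{t\le4T}|\theta_{J_t}-t|\ge a\Big)\le2\exp\Big\{-\frac{\kappa Da^2}{32T}\Big\}=o(1/R).
\end{align}
This yields the second part of \eqref{:311} and the last claim. With $a=\eps/4$ it yields \eqref{:312}.

The differences $w_i=u_{i+1}-u_i$, $0\le i<n$, satisfy $\dot w=\mathcal Aw$, where
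\[
(\mathcal Aw)_i=\kappa m_{i+2}w_{i+1}-\kappa(m_i+m_{i+1})w_i+\kappa m_{i-1}w_{i-1}.
\]
The off-diagonal entries of $\mathcal A$ are non-negative, and $(\mathcal A\gamma)_i=(\mathcal L\theta)_{i+1}-(\mathcal L\theta)_i\le0$ by \eqref{:39}. For a unit vector $e$, the function $f_i(t)=\Lip(\Gamma)\gamma_i-e\cdot w_i(t)$ therefore satisfies $f(0)\ge0$ and $\dot f\ge\mathcal Af$. Hence $f\ge0$. Together with \eqref{:38}, this gives
\[
|w_i(t)|\le\frac{\Lip(\varphi)+R\,\Lip(\chi)}{\kappa DR}\to0 .\qedhere
\]
\end{proof}

The chain consists of clusters $0,\dots,n$, and cluster $i$ has $m_i$ particles $\xi^a$. We write $\bar\xi_i$ for the mean position of cluster $i$, and call cluster $0$ the \emph{head}. For $a$ in cluster $i$ we consider the linear equation
\begin{align}\label{:314}
d\xi^a&=dB^a+f^a\,dt+\kappa m_{i+1}(\bar\xi_{i+1}-\xi^a-b)\,dt+\kappa m_{i-1}(\bar\xi_{i-1}-\xi^a+b)\,dt,\\
\notag\xi^a(0)&=ib+\Gamma(\theta_i).
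\end{align}
Here $f^a$ is a progressively measurable process such that $|f^a|\le F$ if $a$ is in the head and $f^a=0$ otherwise. The constant $F$ does not depend on $R$. For $\eta'>0$, let $\mathcal E_R(\eta')$ be the event that, for all $t\in[0,2T]$, all $i$, and all $a$ in cluster $i$,
\begin{align}\label{:315}
|\xi^a-\bar\xi_i|\le\eta',\qquad|\bar\xi_{i+1}-\bar\xi_i-b|\le\eta',\qquad|\bar\xi_0-\varphi-h_Re_1|\le\eta' .
\end{align}

\begin{lem}\label{l:34}
$P(\mathcal E_R(\eta'))\to1$ for each $\eta'>0$.
\end{lem}

\begin{proof}
By Girsanov's theorem there is a probability measure $\tilde P$ under which the processes $B^a+\int f^adt$ are independent Brownian motions on $[0,2T]$, and $\tilde E[(dP/d\tilde P)^2]\le e^{2TgF^2}$. This bound does not depend on $R$. By the Schwarz inequality it therefore suffices to treat $f=0$.

Let $G$ be a centered continuous real Gaussian process on $[0,2T]$ such that
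\begin{align}\label{:316}
G_0=0,\qquad E[(G_t-G_s)^2]\le2|t-s|,\qquad E[G_t^2]\le\varsigma^2 .
\end{align}
Then $E[(G_t-G_s)^2]\le3\varsigma|t-s|^{1/2}$, and so $E[|G_t-G_s|^{12}]\le C\varsigma^6|t-s|^3$. Kolmogorov's criterion gives
\begin{align}\label{:317}
E\big[\sup_{t\le 2T}|G_t|^{12}\big]\le C_T\,\varsigma^6 .
\end{align}
We note that the Ornstein--Uhlenbeck process $\int_0^te^{-\lambda(t-s)}dB_s$ satisfies the first two conditions in \eqref{:316} for every $\lambda\ge0$.

By \eqref{:314}, each coordinate of $\xi^a-\bar\xi_i$ is $(1-1/m_i)^{1/2}$ times such a process, with $\lambda=\kappa(m_{i-1}+m_{i+1})$. Hence it satisfies \eqref{:316} with $\varsigma^2=C/m_i$ if $i\ge1$, and with $\varsigma^2=C/m_1$ if $i=0$. The sum of $\varsigma^6$ over all particles is at most $C\sum_{i\ge1}m_i^{-2}$, which tends to zero.

Next let $G_i=\bar\xi_i-ib-u_i$. Averaging \eqref{:314} over cluster $i$, we have $dG_i=(\mathcal LG)_idt+m_i^{-1/2}d\hat B_i$ and $G_i(0)=0$, with independent Brownian motions $\hat B_i$. Let $(\psi_l)$ be an orthonormal basis of $\ell^2(m)$ with $\mathcal L\psi_l=-\lambda_l\psi_l$. Each coordinate of $G_i$ has the form $\sum_l\psi_l(i)O_l$, where the $O_l$ are independent Ornstein--Uhlenbeck processes with rates $\lambda_l\ge0$. Because $\sum_l\psi_l(i)^2=1/m_i\le1$, it satisfies \eqref{:316} with
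\[
\varsigma_i^2=\sum_l\psi_l(i)^2\int_0^{2T}e^{-2\lambda_ls}ds=\frac1{m_i}\int_0^{2T}P_i(J_{2s}=i)\,ds .
\]
We have $\varsigma_i^2\le2T/m_i$ for $i\ge1$, and $\varsigma_0\to0$ by the last claim of Lemma~\ref{l:33}. Hence $\sum_i\varsigma_i^6\to0$.

From \eqref{:317} and a union bound we deduce that $\sup_{a,t}|\xi^a-\bar\xi_i|$ and $\sup_{i,t}|G_i|$ tend to zero in probability. Combining this with \eqref{:311} completes the proof.
\end{proof}

\begin{lem}\label{l:35}
Let $\eta'\le\min\{r_0/3,1/12\}$. For all large $R$, the following hold on $\mathcal E_R(\eta')$.
\begin{itemize}
\item[(1)] For $t\in[0,2T]$, the last two terms in \eqref{:314} add up to $-\sum_{a'\ne a}\nabla V(\xi^a-\xi^{a'})\,dt$, where the sum runs over all particles of the chain.
\item[(2)] For $t\in[0,2T]$ with $|t-T|\ge\eps$, we have $|\xi^a|\ge R/2$ for all $a$, and $\|\sum_a\delta_{\xi^a}\|\le\eps/2$.
\end{itemize}
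\end{lem}

\begin{proof}
By \eqref{:315}, the difference of two particles lies in $\Ball(0,r_0)$ if they are in the same cluster, and in $\Ball(\pm b,r_0)$ if they are in adjacent clusters. Otherwise its norm is at least $\frac32-4\eta'>1$. Thus (1) follows from \As{A1} and \As{A2}.

Let $|t-T|\ge\eps$. By \eqref{:312} and \eqref{:315}, the particles of cluster $i$ have first coordinates at least $(R+i)/2$. First coordinates of particles in different clusters differ by at least $1/2$, so a unit cube meets at most three clusters. For $r\ge2$ we therefore have
\[
Q_r\Big(\sum_a\delta_{\xi^a}\Big)\le3\sum_{i;\ R+i\le3r}m_i^2\le3D^2(3r)^5\,1_{\{r\ge R/3\}} .
\]
Hence $\|\sum_a\delta_{\xi^a}\|\le27D/(\log(R/3))^3$, which tends to zero by \eqref{:36}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
We call the particles with labels in $\Io\cup\In$ \emph{light}, and let $K$ be their number. Let $N$ be the cardinality of $\In$. We choose the parameters in the following order.

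First take $M\ge4$ such that all components of $\mathbf x$ and $\mathbf x'$ lie in $\Ball(0,M/4)$, and such that the event
\begin{align}\label{:318}
\sup_{s,t\in[0,2T]}|B_t^i-B_s^i|+2TK\|\nabla V\|_\infty\le M/2\quad\text{for all light }i
\end{align}
has probability at least $1-\eps/3$. Using (N3), take $r\ge\rho+2M+1$ such that $\|\sss\|\le\eps/2$ whenever $\sss$ consists of at most $K$ points of norm at least $r-M$. Take $0<\eta\le1/12$ such that
\begin{align}\label{:319}
3\eta\exp\{2N\|\nabla^2V\|_\infty T\}\le\eps .
\end{align}
Move each component of $\mathbf x'$ by at most $\eta$ so that the first coordinates become distinct. Identify $\In$ with $\{1,\dots,N\}$ in such a way that the resulting points $q^1,\dots,q^N$ have increasing first coordinates. Lemma~\ref{l:32} now provides $q^0$, $a^j$, $H$, and the loop $p:[0,S]\to\Rd$.

Take $M'$ such that all the balls in Lemma~\ref{l:32}~(1), with their radii enlarged by $S\|\nabla V\|_\infty+1$, lie in $\Ball(0,M')$. Take $i_0\in\N$ with $\frac23i_0\ge M'+\sup_s|p(s)|+2$. Set $C_*=\exp\{S\|\nabla^2V\|_\infty\}$, and take $\eta'>0$ as in Lemma~\ref{l:35} such that
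\begin{align}\label{:320}
(i_0+2)\eta'\le1/4,\qquad3\eta'S\|\nabla^2V\|_\infty C_*\le\eta/2 .
\end{align}
Next take $g\in\N$ such that $S/g\le\eps/4$ and, with $t_0=T-S/g$, the event
\begin{align}\label{:321}
C_*\Big\{\sup_{t\in[t_0,T]}|B_t^i-B_{t_0}^i|+K\|\nabla V\|_\infty S/g\Big\}\le\eta/2\quad\text{for all light }i
\end{align}
has probability at least $1-\eps/3$. We set $\varphi(t)=p(g(t-t_0))$ for $t\in[t_0,T]$ and $\varphi(t)=He_1$ otherwise. The parameter $R$ is chosen last.

The point $\mathbf z$ consists of the old particles placed at $\mathbf x$, the new particles placed at $a^1,\dots,a^N$, and the chain placed as in \eqref{:314}. We introduce an auxiliary system started from $\mathbf z$. The light particles obey
\begin{align}\label{:322}
dX^i=dB^i-\sum_{j\ \mathrm{light},\ j\ne i}\nabla V(X^i-X^j)\,dt-\sum_{a\ \text{in the head}}\nabla V(X^i-\xi^a)\,dt,
\end{align}
and the chain obeys \eqref{:314} with $f^a=-\sum_{i\ \mathrm{light}}\nabla V(\xi^a-X^i)$ for $a$ in the head. This system has a Lipschitz continuous drift, and $|f^a|\le K\|\nabla V\|_\infty$. By Lemmas~\ref{l:33}--\ref{l:35}, we can fix $R\ge2\rho$ so large that $P(\mathcal E_R(\eta'))\ge1-\eps/3$, that $h_R\le\eta'$ on $[t_0,T]$, and that Lemma~\ref{l:35} applies. From now on we work on the intersection of $\mathcal E_R(\eta')$ with the events \eqref{:318} and \eqref{:321}. Its probability is at least $1-\eps$.

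For $t\notin(t_0,T)$ the head lies in $\{x_1\ge H-2\eta'\}$, and exerts no force on $\{x_1\le H-\frac32\}$. Hence \eqref{:318} and Lemma~\ref{l:32}~(1) show that, up to time $t_0$, the old particles stay in $\Ball(0,M)$ and the $j$-th new particle stays in $\Ball(a^j,M)$.

On $[t_0,T]$, each of the $g$ particles of the head is within $3\eta'$ of $\varphi(t)$. For a light particle $i$, let $x$ solve \eqref{:31} with $x(0)=X_{t_0}^i$, and set $\Delta(s)=|X_{t_0+s/g}^i-x(s)|$. From \eqref{:322} we have
\[
\Delta(s)\le\sup_{t\in[t_0,T]}|B_t^i-B_{t_0}^i|+\frac{K\|\nabla V\|_\infty S}{g}+\|\nabla^2V\|_\infty\int_0^s\{\Delta(s')+3\eta'\}\,ds' .
\]
Gronwall's inequality, \eqref{:320} and \eqref{:321} give $\Delta\le\eta$ on $[0,S]$. By Lemma~\ref{l:32}~(2), at time $T$ the old particles are within $2\eta$ of $q^0$, and the new particles are within $3\eta$ of the corresponding components of $\mathbf x'$. Using \eqref{:318} again, we see that on $[T,2T]$ the old particles stay in $\Ball(q^0,M)$ and the new ones stay in $\Ball(0,M)$.

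We now check that the light particles never interact with the clusters $i\ge1$. By the above and Lemma~\ref{l:32}, at each time $t\in[0,2T]$ they lie in $\Ball(0,M')$, at distance at least $\frac43-\eta\ge\frac54$ from $\Lambda(\varphi(t))$. By \eqref{:315}, a particle of cluster $i\ge1$ is within $(i+2)\eta'$ of the point $\varphi(t)+h_R(t)e_1+ib$, which belongs to $\Lambda(\varphi(t))$. If $i\le i_0$, its distance from every light particle is at least $1$ by \eqref{:320}. If $i>i_0$, its first coordinate exceeds $M'+1$ by the choice of $i_0$. Together with Lemma~\ref{l:35}~(1), this shows that the paths of the auxiliary system solve \eqref{:22}. By uniqueness for the given driving paths, on our event they are the paths of the finite system started from $\mathbf z$.

It remains to read off the conclusion. On $[0,T-\eps]$ the old particles interact only with each other, so $X^i=Y^i$ for $i\in\Io$. On $[T,2T]$ the new particles interact only with each other, so \eqref{:319} and Gronwall's inequality give $|X^i-Y^i|\le\eps$ for $i\in\In$. This proves \eqref{:23}. The light particles with labels outside $I(t)$ have norm at least $r-M$. Hence \eqref{:24} follows from the choice of $r$, Lemma~\ref{l:35}~(2), and (N1).
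\end{proof}

\section{Proof of Theorem~\ref{t:2}}\label{s:4}

In this section we iterate Theorem~\ref{t:1}. We fix $\ZZZ$ and $\eps$ as in Theorem~\ref{t:2}.

Finite non-empty configurations are dense in the separable space $\SSS$. Hence there exist a finite set $\mathsf A$ of such configurations and a measurable map $\Phi:\SSS\to\mathsf A$ such that
\begin{align}\label{:41}
P\big(\dist(\Phi(\ZZZ_0),\ZZZ_0)>\eps/3\big)\le\eps/4 .
\end{align}
We call the elements of $\mathsf A$ \emph{letters}. Because $\mathsf A$ is finite, there is $0<\alpha<1$ with the following property: if each point of a letter is moved by at most $\alpha$, and any locally finite set of points of norm at least $1/\alpha$ is added, then the result is within distance $\eps/3$ of that letter. Take $0<\tau<1$ so small that
\begin{align}\label{:42}
\sup_{0\le u\le\tau}P\big(\dist(\ZZZ_{-u},\ZZZ_0)>\eps/3\big)\le\eps/4,
\end{align}
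and that, for the finite system started from any letter, all particles move by at most $\alpha/2$ during $[0,\tau]$ with probability at least $1-\eps/4$. Set $T_k=2^k\tau$, and take numbers $0<\eps_k<\tau$, $k\ge0$, such that
\begin{align}\label{:43}
\sum_k\eps_k\le\alpha/2,\qquad\sum_k(\eps_k+2\eps_k/T_k)\le\eps/4 .
\end{align}

For each word $w\in\mathsf A^{2^k}$ we define an initial point $\mathbf x(w)$ of a finite system by induction on $k$. At the same time we define radii $\rho_k$. For a letter $w$, let $\mathbf x(w)$ be any labeling of $w$. Suppose that $\mathbf x(w)$ is defined for the finitely many words of length $2^k$. Take $\rho_k\ge1/\alpha$, with $\rho_k\ge\rho_{k-1}+1$ if $k\ge1$, such that for each of these words
\begin{align}\label{:44}
P\big(\text{the system started from $\mathbf x(w)$ stays in $\Ball(0,\rho_k-3)$ during }[0,T_k]\big)\ge1-\eps_k .
\end{align}
For two words $w,w'$ of length $2^k$, let $\mathbf x(ww')$ be the point $\mathbf z$ given by Theorem~\ref{t:1} for
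\[
(\mathbf x,\mathbf x',T,\rho,\eps)=(\mathbf x(w),\mathbf x(w'),T_k,\rho_k+3,\eps_k).
\]

We next choose nested random time intervals. Let $U$ be uniform on $[0,\tau)$, let $\zeta_0,\zeta_1,\dots$ be uniform on $\{0,1\}$, and let $(B^i)_{i\in\N}$ be two-sided Brownian motions. We take all of these independent of each other and of $\ZZZ$. Let $\mathcal G=\sigma[\ZZZ,U,(\zeta_k)]$, and let $\mathcal F_t$ be generated by $\mathcal G$ and the Brownian increments before time $t$. We set
\[
s_0=-U,\qquad s_{k+1}=s_k-\zeta_kT_k,\qquad w_k=\big(\Phi(\ZZZ_{s_k+j\tau})\big)_{j=0}^{2^k-1}.
\]
Then $-s_k$ is uniform on $[0,T_k)$, and almost surely the intervals $[s_k,s_k+T_k]$ increase to $\R$. The word $w_k$ is the first half of $w_{k+1}$ if $\zeta_k=0$, and the second half if $\zeta_k=1$.

We label the particles of $\mathbf x(w_k)$ by an initial segment $I_k$ of $\N$ in a $\mathcal G$-measurable way. We do this so that $I_k$, as a subset of $I_{k+1}$, is the set $\Io$ of Theorem~\ref{t:1} if $\zeta_k=0$, and the set $\In$ if $\zeta_k=1$. Then $I_k\uparrow\N$. Let $(Y^{k,i})_{i\in I_k}$ be the finite system on $[s_k,s_k+T_k]$ that starts from $\mathbf x(w_k)$ and is driven by $(B^i)_{i\in I_k}$. We set $\YYY_t^k=\sum_{i\in I_k}\delta_{Y_t^{k,i}}$ on this interval and $\YYY_t^k=0$ outside it.

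Let $\Omega_k$ be the event that, for all $t\in[s_k+\eps_k,s_k+T_k-\eps_k]$,
\begin{align}
\label{:45}&|Y_t^{k+1,i}-Y_t^{k,i}|\le\eps_k\quad(i\in I_k),\\
\label{:46}&|Y_t^{k+1,i}|\ge\rho_k+3\quad(i\in I_{k+1}\setminus I_k),\qquad
\Big\|\sum_{i\in I_{k+1}\setminus I_k}\delta_{Y_t^{k+1,i}}\Big\|\le\eps_k .
\end{align}
Let $\Omega_k'$ be the event that all $Y^{k,i}$ stay in $\Ball(0,\rho_k-3)$. Conditioning on $\mathcal G$, we deduce from Theorem~\ref{t:1} and \eqref{:44} that
\begin{align}\label{:47}
P(\Omega_k)\ge1-\eps_k,\qquad P(\Omega_k')\ge1-\eps_k .
\end{align}

\begin{lem}\label{l:41}
Almost surely, $X^i=\lim_kY^{k,i}$ exists locally uniformly on $\R$ for each $i\in\N$, and $\YYY_t^k\to\XXX_t$ in $\SSS$ for each $t$. The family $\mathbf X=(X^i)$ is a separated solution of \eqref{:11} and satisfies \eqref{:26}.
\end{lem}

\begin{proof}
Fix $T\in\N$. By \eqref{:47} and the Borel--Cantelli lemma, there is almost surely a $k_0$ such that, for all $k\ge k_0$, the events $\Omega_k$ and $\Omega_k'$ occur and $[-T,T]\subset[s_k+\eps_k,s_k+T_k-\eps_k]$. Let $|t|\le T$ and $l\ge k\ge k_0$. From \eqref{:45} and \eqref{:43} we have
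\begin{align}\label{:48}
|Y_t^{l,i}-Y_t^{k,i}|\le\sum_{j\ge k}\eps_j\le1\quad(i\in I_k).
\end{align}
Hence the limits $X^i$ exist uniformly on $[-T,T]$, and they are continuous and adapted.

A label in $I_l\setminus I_k$ belongs to $I_{j+1}\setminus I_j$ for some $j\ge k$. Therefore \eqref{:46}, \eqref{:48}, and the definition of $\Omega_k'$ yield
\begin{align}\label{:49}
|Y_t^{l,i}|\le\rho_k-2\quad(i\in I_k),\qquad|Y_t^{l,i}|\ge\rho_k+2\quad(i\in I_l\setminus I_k).
\end{align}
The same bounds hold for $X_t^i$. This proves local finiteness, the convergence $\YYY_t^l\to\XXX_t$, and separation with the radii $\rho_k$. By \eqref{:49}, the family $(Y^{l,i})_{i\in I_k}$ solves \eqref{:22} with $I=I_k$ on $[-T,T]$. So does its uniform limit $(X^i)_{i\in I_k}$. Because the remaining particles are out of range and $k$ is arbitrary, $\mathbf X$ solves \eqref{:11}.

Finally, (N1), (N2), \eqref{:46} and \eqref{:48} give
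\[
\|\XXX_t\|\le\Big\|\sum_{i\in I_{k_0}}\delta_{X_t^i}\Big\|+C_d\sum_{k\ge k_0}\eps_k .
\]
This and (N3) imply \eqref{:26}.
\end{proof}

\begin{lem}\label{l:42}
The pair $(\XXX,\ZZZ)$ is stationary.
\end{lem}

\begin{proof}
Let $\mathsf G_t^k=(\YYY_{s_k+t}^k,\ZZZ_{s_k+t})$. Given $U$ and $(\zeta_j)$, the process $\ZZZ_{s_k+\cdot}$ has the law of $\ZZZ$, and $w_k$ is a fixed function of it. Given $\mathcal G$, the process $\YYY_{s_k+\cdot}^k$ is the unlabeled finite system started from $\mathbf x(w_k)$ and run for time $T_k$. Hence $\mathsf G^k$ is independent of $s_k$.

We have $(\YYY_t^k,\ZZZ_t)=\mathsf G_{t-s_k}^k$. For $h\in\R$, the laws of $-s_k$ and $h-s_k$ differ by at most $|h|/T_k$ in total variation. The same bound therefore holds for the finite-dimensional distributions of $(\YYY^k,\ZZZ)$ and those of its shift by $h$. Letting $k\to\infty$ and using Lemma~\ref{l:41}, we obtain the claim.
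\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
By Lemmas~\ref{l:41} and \ref{l:42}, it only remains to prove \eqref{:25} for $t=0$. By \eqref{:43} and \eqref{:47}, with probability at least $1-\eps/4$ all the events $\Omega_k$, $k\ge0$, occur and $0\in[s_k+\eps_k,s_k+T_k-\eps_k]$ for all $k\ge0$. In that case \eqref{:45} and \eqref{:46} give
\[
|X_0^i-Y_0^{0,i}|\le\alpha/2\quad(i\in I_0),\qquad|X_0^i|\ge1/\alpha\quad(i\notin I_0).
\]
By the choice of $\tau$, with probability at least $1-\eps/4$ every $Y_0^{0,i}$ is within $\alpha/2$ of its starting point in the letter $\Phi(\ZZZ_{-U})$. When both events occur, the choice of $\alpha$ yields $\dist(\XXX_0,\Phi(\ZZZ_{-U}))\le\eps/3$. Because $\ZZZ_{-U}$ has the law of $\ZZZ_0$, combining this with \eqref{:41} and \eqref{:42} proves \eqref{:25}.
\end{proof}

\section{Examples}\label{s:5}

We first exhibit potentials that satisfy our assumptions. We then apply Theorem~\ref{t:2} to two particular processes $\ZZZ$. Theorem~\ref{t:3} follows from Propositions~\ref{p:51} and \ref{p:52}, because $\|\sss\|<\infty$ implies \eqref{:13} when $d\ge6$.

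\subsection{Potentials}
Let $\Psi_0$ be a smooth radial function that is positive for $|x|<1$ and zero otherwise, for example $\Psi_0(x)=\exp\{-1/(1-|x|^2)\}$ for $|x|<1$. Let $0<r_0\le1/16$. Let $0\le\omega\le1$ be smooth and radial, equal to $1$ on $\Ball(0,r_0)$, and supported in $\Ball(0,2r_0)$. Then
\begin{align*}
\Psi(x)={}&\{1-\omega(x)-\omega(x-b)-\omega(x+b)\}\Psi_0(x)+\omega(x)\Psi_0(0)\\
&+\sum_{\pm}\omega(x\pm b)\{\Psi_0(b)+\tfrac12|x\pm b|^2\}
\end{align*}
satisfies \As{A1} and \As{A2}. As $r_0\to0$, it converges uniformly to $\Psi_0$. Thus the wells can be arbitrarily narrow and shallow, and $\beta$ can be arbitrarily small. In the rest of this section $\Psi$ is any potential satisfying \As{A1} and \As{A2}.

\subsection{Stationary states near a given point process}

\begin{prop}\label{p:51}
Every probability measure $\mu$ on $\SSS$ is a weak limit of stationary states carried by $\{\|\sss\|<\infty\}$.
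\end{prop}

\begin{proof}
Let $\ZZZ_t=\ZZZ_0$ for all $t$, where $\ZZZ_0$ has law $\mu$. Apply Theorem~\ref{t:2} and let $\eps\to0$.
\end{proof}

\subsection{A rotating particle}
Let $\Theta$ be uniform on $[0,2\pi)$, and let $\ZZZ_t$ be the configuration whose only point is
\[
\tfrac14\big(\cos(t+\Theta),\sin(t+\Theta),0,\dots,0\big).
\]
Let $\mathbf X$ be the solution given by Theorem~\ref{t:2} for this $\ZZZ$ and for $\eps>0$.

\begin{prop}\label{p:52}
If $\eps$ is sufficiently small, then the law of $\XXX_0$ is not a canonical Gibbs measure, and $\XXX$ is not reversible.
\end{prop}

\begin{proof}
For $0<r\le1$, let $\mathsf O_r$ be the set of configurations that have exactly one point in $\Ball(0,2)$, this point being of norm less than $r$. The set $\mathsf O_r$ is open in $\SSS$. For the ball $\Ball(0,2)$ and $m=1$, the density \eqref{:12} is constant on $\Ball(0,1)$ by \As{A1}. Hence every canonical Gibbs measure $\nu$ satisfies
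\[
\nu(\mathsf O_{1/2})=2^{-d}\nu(\mathsf O_1)\le1/4 .
\]
On the other hand $\ZZZ_0\in\mathsf O_{1/2}$, so $P(\XXX_0\in\mathsf O_{1/2})\to1$ as $\eps\to0$ by \eqref{:25}. This proves the first claim.

By \eqref{:25}, $(\XXX_0,\XXX_1)$ converges in law to $(\ZZZ_0,\ZZZ_1)$ as $\eps\to0$. The laws of $(\ZZZ_0,\ZZZ_1)$ and $(\ZZZ_1,\ZZZ_0)$ are different. Hence so are those of $(\XXX_0,\XXX_1)$ and $(\XXX_1,\XXX_0)$ for small $\eps$.
\end{proof}

\begin{prop}\label{p:53}
There exists a separated solution of \eqref{:11} satisfying \eqref{:26} such that the law of $\XXX_t$ is a non-constant periodic function of $t$.
\end{prop}

\begin{proof}
We condition the above solution on $\Theta=\vartheta$. For almost every $\vartheta$ it remains a separated solution satisfying \eqref{:26}, because $\Theta$ is measurable with respect to every $\mathcal F_t$. The shift by $2\pi$ fixes $\ZZZ$ and preserves the law of $(\XXX,\ZZZ)$. Hence it preserves the conditional law of $\XXX$ for almost every $\vartheta$.

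Take $\eps<1/4$ so small that $\dist(\ZZZ_0,\ZZZ_\pi)>2\eps$ for all values of $\Theta$. By \eqref{:25}, there is a set of $\vartheta$ of positive measure for which the event $\{\dist(\XXX_0,\ZZZ_0)\le\eps,\ \dist(\XXX_\pi,\ZZZ_\pi)\le\eps\}$ has conditional probability greater than $1/2$. For such $\vartheta$, the conditional laws of $\XXX_0$ and $\XXX_\pi$ give mass greater than $1/2$ to two disjoint sets, and so they are different.
\end{proof}

\end{document}
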